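\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,text={165mm,254mm},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=1cm}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
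\newcommand{\cO}{\mathscr{O}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}

\begin{document}

\title[Weak positivity via Hitchin bases]{Weak positivity of Hitchin bases and of cotangent bundles of moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in a semistable family of projective manifolds, the symmetric differentials coming from Higgs bundles on the fibers span a weakly positive sheaf. As an application, we answer Viehweg's question on the weak positivity of the logarithmic cotangent bundle of the base for canonically polarized fibers of any dimension which carry a holomorphic one-form, or more generally a Higgs field, with non-degenerate zeros.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the positivity of the cotangent bundle of the base of a family of canonically polarized manifolds. Throughout, a \emph{Higgs bundle} $(E,\theta)$ on a complex projective manifold $F$ is semistable with vanishing rational Chern classes. If $E$ has rank $r$, then at each point $x$ the field $\theta$ has joint eigenvalues $\alpha_1(x),\ldots,\alpha_r(x)\in T_x^*F$. We call $(E,\theta)$ \emph{Morse} if, whenever $0$ is an eigenvalue at $x$, it is a simple one, and the holomorphic one-form which it defines near $x$ has a non-degenerate zero at $x$.

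\begin{thmx}\label{main}
Let $f^\circ:X^\circ\to V$ be a smooth family of canonically polarized $n$-folds over a quasi-projective manifold, with generically injective Kodaira--Spencer map. Let $Y\supset V$ be a smooth projective compactification with simple normal crossing boundary $B$. Then $\Omega_Y(\log B)$ is weakly positive in each of the following cases.
\begin{enumerate}
\item A very general fiber carries a Morse Higgs bundle.
\item For a very general fiber $F$ and every non-zero Kodaira--Spencer class $v\in H^1(F,T_F)$ of the family, some Higgs bundle on $F$ satisfies
$\int_F (v\lrcorner\tr\theta^2)\wedge c_1(K_F)^{n-1}\neq0$.
\end{enumerate}
\end{thmx}

Holomorphic one-forms extend to nearby fibers. Hence (i) holds as soon as \emph{one} fiber has a one-form with only non-degenerate zeros. This is so if the cotangent bundle of that fiber is globally generated. It is also so if the fiber has a Lefschetz fibration over an elliptic curve, in which case its Albanese dimension may be one.

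Viehweg asked whether, for every family with injective Kodaira--Spencer map, $\Omega_Y(\log B)$ is weakly positive and $K_Y+B$ is big, cf.\ \cite[Problem 1.5]{VZ02}. Campana--P\u{a}un \cite{CP19} settled the second question, using the big subsheaf of $\Sym^m\Omega_Y(\log B)$ found by Viehweg--Zuo \cite{VZ02}. That subsheaf does not control all tangent directions, as the first question requires. A positive answer to the first question was known for
\begin{itemize}[leftmargin=0.7cm]
\item families of curves, by the work of Arakelov \cite{Ara71};
\item families satisfying the local Torelli theorem, by Zuo \cite{Zuo00} (see \cite{Bru17} for generalizations of his negativity theorem).
\end{itemize}
Theorem \ref{main}(i) assumes nothing about the period map. Theorem \ref{main}(ii) is a non-abelian counterpart of Zuo's result: for curves, the integral in (ii) is the Hamiltonian of the non-abelian Kodaira--Spencer map \cite{Che12}. We do not answer Viehweg's question in full. In particular, our method says nothing about simply connected fibers.

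Both cases rest on the following semipositivity theorem, which needs no assumption on the fibers.

\begin{thmx}\label{hitchin}
Let $f:X\to Y$ be a surjective morphism of projective manifolds with connected fibers, semistable in codimension one. For $k\geqslant1$, let
$\cH_k\subset f_*\Sym^k\Omega_{X/Y}(\log)$
be the saturated subsheaf whose very general fiber is spanned by the differentials $\tr\theta^k$ of all Higgs bundles on the corresponding fiber of $f$. Then $\cH_k$ is weakly positive.
\end{thmx}

For $k=1$ this is the semipositivity of the Hodge bundle of weight one, which goes back to Griffiths \cite{Gri70}. For families of curves the Hitchin map is surjective \cite{Hit87}, so $\cH_k=f_*\omega_{X/Y}^{k}$ and one recovers the positivity theorems of \cite{Ara71,Vie83}. In higher dimensions the image of the Hitchin map is in general a non-linear subvariety of $\bigoplus_kH^0(F,\Sym^k\Omega_F)$, cf.\ \cite{CN20}, and we are not aware of an earlier positivity result for it.

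Let us outline the proofs. The periods of the tautological one-form on the spectral variety are local coordinates on the image of the Hitchin map. This lets us move a general spectral datum in any direction of the base so that its logarithmic norm has non-positive Laplacian at the starting point. A maximum over all spectral data then gives plurisubharmonic norms, and Theorem \ref{hitchin} follows. For Theorem \ref{main}(i) we add the periods between the zeros of the one-form. A cyclic cover, used as in the work of Viehweg--Zuo \cite{VZ02} and Popa--Schnell \cite{PS14}, shows that these periods detect every deformation of the fiber. They degenerate over the interior of $V$, where zeros collide or spectral varieties acquire singularities. Their derivative nevertheless stays regular there, and so no poles outside $B$ appear.

\section{Positivity of the Hitchin base}

We first fix the terminology. An open subset is \emph{big} if its complement has codimension at least two.

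\begin{dfn}
Let $Y$ be a projective manifold, with a very ample line bundle $\cA$ and a K\"ahler form $\omega_\cA\in c_1(\cA)$.
\begin{enumerate}
\item A vector bundle $\mathscr{E}$ on a big open set $Y_1\subset Y$ is \emph{weakly positive} if there is a dense Zariski open set $V_0\subset Y_1$ with the following property: for every $a>0$ there is $b>0$ such that $\Sym^{ab}\mathscr{E}\otimes\cA^b$ is generated over $V_0$ by its sections on $Y_1$. A torsion-free sheaf is weakly positive if it is so on a big open set where it is locally free.
\item A morphism $f:X\to Y$ of relative dimension $n$ is \emph{semistable in codimension one} if, over a big open set $Y_1$, it is locally of the form
$x\mapsto(x_1\cdots x_j,x_{n+2},x_{n+3},\ldots)$ with $1\leqslant j\leqslant n+1$, and its discriminant is a smooth divisor. We write $\Omega_{X/Y}(\log)$ for the bundle of relative logarithmic one-forms over $Y_1$, and $T_{X/Y}(-\log)$ for its dual.
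\end{enumerate}
\end{dfn}

In this section $f$ is as in Theorem \ref{hitchin}, and $\omega$ is a K\"ahler form on $X$. Fix a rank $r$ and put $\cF_k:=f_*\Sym^k\Omega_{X/Y}(\log)$. We choose the big open set $Y_1$ so that, for $k\leqslant r$, the sheaf $\cF_k$ is locally free and
\begin{equation}\label{eq:inject}
\cF_k\otimes\C(y)\longrightarrow H^0\big(X_y,\Sym^k\Omega_{X/Y}(\log)|_{X_y}\big)\quad\text{is injective for all }y\in Y_1.
\end{equation}
This is possible: along a prime divisor $(t=0)$, the sheaf $\cF_k/t\cF_k$ embeds in the direct image over that divisor, and the latter commutes with base change at a general point.

Let $\mathbf{A}\to Y_1$ be the total space of $\bigoplus_{k\leqslant r}\cF_k$, with $\C^*$ acting on $\cF_k$ with weight $k$. We denote by $V_0\subset Y_1$ a dense affine open set over which $f$ is smooth and the maps \eqref{eq:inject} are bijective. It will be shrunk finitely many times. We use the following results of Simpson.

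\begin{thm}[{\cite[\S6 and Theorem 7.18]{Sim94}}]\label{simpson}
There is a quasi-projective moduli space $M\to V_0$ whose fiber $M_y$ parametrizes the polystable Higgs bundles of rank $r$ on $X_y$. The Hitchin map
$$h:M\to\mathbf{A}|_{V_0},\qquad (E,\theta)\mapsto(\tr\theta,\ldots,\tr\theta^r),$$
is proper and $\C^*$-equivariant. Each $M_y$ is homeomorphic to the character variety of $\pi_1(X_y)$, which is affine.
\end{thm}

A \emph{Hitchin component} is the image $\cB=h(\cM)$ of an irreducible component $\cM$ of $M$ dominating $V_0$, provided that $\cB$ is not the zero section. It is closed, irreducible and $\C^*$-stable. A point $b=(b_1,\ldots,b_r)\in\cB_y$ determines the eigenvalues $\alpha_i$, and we set
$$
\|b\|^2:=\int_{X_y}\sum_{i=1}^r\sqrt{-1}\,\alpha_i\wedge\bar\alpha_i\wedge\omega^{n-1}.
$$
This function is continuous, vanishes only at $b=0$, and satisfies $\|\lambda\cdot b\|=|\lambda|\,\|b\|$.

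The main result of this section is a maximum principle. Plurisubharmonic functions are allowed to be identically $-\infty$.

\begin{thm}\label{thm:max}
Let $\cB$ be a Hitchin component. Let $\widehat\cB\to\cB$ be a proper, surjective, generically finite and $\C^*$-equivariant morphism from an irreducible variety. After shrinking $V_0$, the following holds. Let $T\to V_0$ be a holomorphic map from a complex manifold, and let $P:T\times_{V_0}\widehat\cB\to\C^s$ be holomorphic and homogeneous of degree $k\geqslant0$ in the second variable. Then
$$
\Phi(e):=\log\max_{\|b\|=1}|P(e,b)|
$$
is plurisubharmonic on $T$.
\end{thm}

We start with an estimate, which will also take care of the singular fibers.

\begin{lem}\label{lem:bounded}
The set $\{b\in\cB:\|b\|\leqslant1\}$ is bounded in $\mathbf{A}$, locally over $Y_1$.
\end{lem}

\begin{proof}
Fix $y_0\in Y_1$ and $k\leqslant r$. The fiber $X_{y_0}$ is reduced. By \eqref{eq:inject} there are finitely many points $x_j\in X_{y_0}$ at which $f$ is smooth, and vertical tangent vectors $w_j$ at $x_j$, such that evaluation on the $w_j$ is injective on $\cF_k\otimes\C(y_0)$. Near $x_j$, choose coordinates in which $f$ is the projection from a product with a ball centered at $x_j$, and extend $w_j$ as a constant vector field. Evaluation at the centers of the balls remains injective on $\cF_k\otimes\C(y)$ for $y$ near $y_0$.

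On each ball, the function $|b_k(w_j)|^{2/k}$ is plurisubharmonic and is at most $C\sum_i|\alpha_i|^2_\omega$. By the mean value inequality, its value at the center is at most $C'\|b\|^2$, where $C'$ does not depend on $y$ or $b$.
\end{proof}

Next we attach a Hodge structure to $b\in\cB_y$. Let $S_b\subset T^*X_y$ be the reduced \emph{spectral variety}, that is, the set of all eigenvalues. It is finite over $X_y$, and each of its components surjects onto $X_y$. Choose a desingularization $\nu:\tilde S_b\to S_b$, and let $\pi:\tilde S_b\to X_y$ be the projection. The Liouville form of $T^*X_y$ pulls back to a holomorphic one-form $\alpha$ on $\tilde S_b$, which is closed because $\tilde S_b$ is projective.

Let $R_b$ be a desingularization of $(\tilde S_b\times_{S_b}\tilde S_b)_{\rm red}$, with projections $p_1,p_2$ to $\tilde S_b$. The weight spectral sequence of a smooth proper hypercovering degenerates at $E_2$ \cite[\S8]{Del74}, so
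\begin{equation}\label{eq:V}
\VV_b:={\rm Im}\big(H^1(S_b,\C)\to H^1(\tilde S_b,\C)\big)=\ker\big(p_1^*-p_2^*:H^1(\tilde S_b,\C)\to H^1(R_b,\C)\big).
\end{equation}
This is a Hodge structure of weight one. Since $p_1^*\alpha=p_2^*\alpha$, the class $a(b):=[\alpha]$ lies in $\VV_b^{1,0}$. If $m_j$ is the generic multiplicity of the eigenvalue along the component $\tilde S_{b,j}$, the Hermitian form
$$
\langle u,u'\rangle:=\sum_jm_j\int_{\tilde S_{b,j}}\sqrt{-1}\,u\wedge\bar u'\wedge\pi^*\omega^{n-1}
$$
is positive on $\VV_b^{1,0}$ and negative on $\VV_b^{0,1}$. These two spaces are orthogonal, and $\langle a(b),a(b)\rangle=\|b\|^2$.

The varieties $S_b$ form an algebraic family. We resolve the generic fiber and spread out. This gives a dense open set $\cB^\circ\subset\cB$, smooth over $V_0$ and disjoint from the zero section, over which the $\tilde S_b$ and the $R_b$ form smooth projective families with locally constant $m_j$. Then $\VV$ is a variation of Hodge structure on $\cB^\circ$, with flat connection $\nabla$. The form $\langle\ ,\ \rangle$ is flat, and $a$ is a holomorphic section.

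\begin{proposition}\label{prop:periods}
For $b\in\cB^\circ_y$, the map $u\mapsto\nabla_ua$ is an isomorphism $T_b\cB_y\to\VV_b^{1,0}$.
\end{proposition}

This reflects the complete integrability of the Hitchin map, for which we refer to Hitchin \cite{Hit87}, Donagi--Markman \cite{DM96} and Arapura \cite{Ara97}. We give a proof which allows singular spectral varieties and arbitrary components of $M$.

\begin{proof}
The total space of the family $(\tilde S_b)_{b\in\cB_y^\circ}$ maps to $T^*X_y$. Let $\lambda$ be the pull-back of the Liouville form. By Cartan's formula, $\nabla_ua$ is represented by $(\tilde u\lrcorner d\lambda)|_{\tilde S_b}$ for any smooth lift $\tilde u$ of type $(1,0)$. As $d\lambda$ vanishes on $\tilde S_b$, this form does not depend on the lift, and local holomorphic lifts show that it is holomorphic. Hence $\nabla_ua\in\VV_b^{1,0}$.

Where $\pi$ is \'etale, this form is the derivative of an eigenvalue $\alpha_i$ in the direction $u$. If $\nabla_ua=0$, all $\alpha_i$, and thus all $b_k$, have zero derivative, and $u=0$. So the map is injective. The proposition now follows from the next claim.

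\begin{claim}\label{claim}
Put $\delta:=\dim\cM-\dim\cB$. Then $\dim\VV_b^{1,0}\leqslant\delta\leqslant\dim\cB-\dim Y$.
\end{claim}

To prove the claim, take a general point $e\in\cM$, represented by a polystable $(E,\theta)$ on $X_y$, and let $b=h(e)$. Then $e$ lies on no other component of $M$. At $e$, the fiber $h^{-1}(b)$ has dimension $\delta$, and $M_y$ has dimension $\dim\cM-\dim Y$.

View $E$ as a coherent sheaf on $T^*X_y$, with scheme-theoretic support $S_E$. For $\tau\in\Pic^0(S_E)$, the twist $E\otimes\tau$ is isomorphic to $E$ locally over $X_y$, so it is a bundle with a Higgs field having the same eigenvalues. Since $\Pic^0(S_E)$ is connected, twisting preserves the Chern classes, and also the Hilbert polynomials of all Higgs subsheaves. Hence $E\otimes\tau$ is a polystable Higgs bundle, and we obtain a morphism
$$\Pic^0(S_E)\to h^{-1}(b)$$
whose image contains $e$. Suppose that $E\otimes\tau\simeq E\otimes\tau'$. Pulling back to $\tilde S_b$ and taking determinants, we see that $\nu^*(\tau'\otimes\tau^{-1})$ is $r!$-torsion. Therefore $\delta$ is at least the dimension of the image of $\Pic^0(S_E)\to\Pic^0(\tilde S_b)$. Now $S_E$ and $S_b$ have the same underlying space, and the flat line bundles defined by $H^1(S_b,\C)$ already sweep out a subgroup of $\Pic^0(\tilde S_b)$ with Lie algebra $\VV_b^{0,1}$. This proves the first inequality.

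Let $Z$ be a $\delta$-dimensional component of $h^{-1}(b)$ through $e$, and let $M'\supset Z$ be an irreducible component of $M_y$. As $Z$ is projective and $M'$ is quasi-projective, $[Z]\neq0$ in $H_{2\delta}(M',\mathbb{Q})$. A homeomorphism of complex spaces preserves irreducible components \cite[Lemma A.8]{GaL83}. So, by Theorem \ref{simpson}, $M'$ is homeomorphic to an affine variety of the same dimension. The homology of an affine variety vanishes above its complex dimension, and therefore
$$2\delta\leqslant\dim M'\leqslant\delta+\dim\cB-\dim Y.$$
This is the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $b\in\cB_y^\circ$, and let $y(t)$ be a germ of holomorphic disc in $V_0$ with $y(0)=y$. By Proposition \ref{prop:periods}, we can correct any lift of $y'(0)$ by a vertical vector so as to obtain $\xi\in T_b\cB$ with $\nabla_\xi a\in\VV_b^{0,1}$. Lift the disc to a holomorphic disc $b(t)$ with $b(0)=b$ and $b'(0)=\xi$. Computing in a flat frame, we find at $t=0$
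$$
\partial_t\|b(t)\|^2=\langle\nabla_\xi a,a\rangle=0,\qquad
\partial_t\partial_{\bar t}\|b(t)\|^2=\langle\nabla_\xi a,\nabla_\xi a\rangle\leqslant0.
$$
Consequently
\begin{equation}\label{eq:flat}
\partial_t\partial_{\bar t}\log\|b(t)\|\big|_{t=0}\leqslant0.
\end{equation}
By scaling, lifts satisfying \eqref{eq:flat} exist through every point of $\C^*\cdot\cB^\circ$. They also exist through the points of $\widehat\cB$ above this set at which $\widehat\cB\to\cB$ is \'etale.

Since $\cB$ is affine, there is a non-zero homogeneous function $G$ on $\cB$, of some degree $l>0$, such that these lifts exist through every point of $\widehat\cB$ where $G\neq0$. We shrink $V_0$ so that $(G\neq0)$ is dense in every fiber of $\widehat\cB\to V_0$. For $\varepsilon>0$ set
$$
\Phi_\varepsilon(e):=\max_{\|b\|=1}\big(\log|P(e,b)|+\varepsilon\log|G(b)|\big).
$$
The set $(\|b\|=1)$ is proper over $V_0$ by Lemma \ref{lem:bounded}. Hence $\Phi$ and $\Phi_\varepsilon$ are upper semicontinuous.

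Let $e(t)$ be a holomorphic disc in $T$ with $\Phi_\varepsilon(e(0))>-\infty$. The maximum at $e(0)$ is attained at a point $b$ with $G(b)\neq0$. Choose a lift $b(t)$ through $b$ satisfying \eqref{eq:flat}. By homogeneity,
$$
\Phi_\varepsilon(e(t))\geqslant\log|P(e(t),b(t))|+\varepsilon\log|G(b(t))|-(k+\varepsilon l)\log\|b(t)\|,
$$
with equality at $t=0$. The right-hand side is smooth near $0$ and has non-negative Laplacian at $0$.

The same argument applies at any point of the disc. So the sum of $\Phi_\varepsilon(e(t))$ and a smooth strictly subharmonic function has no finite local maximum, and $\Phi_\varepsilon$ is plurisubharmonic. Locally over $V_0$ we may rescale $G$ so that $|G|\leqslant1$ on $(\|b\|=1)$. Then $\Phi_\varepsilon$ increases to $\Phi$ as $\varepsilon\to0$, by the density of $(G\neq0)$. The mean value inequality passes to the limit.
\end{proof}

Plurisubharmonic norms give weak positivity by a standard $L^2$ argument, cf.\ \cite[\S2.5]{PT18}.

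\begin{lem}\label{lem:wp}
Let $\cT$ be a vector bundle on a big open set $Y_1\subset Y$, and let $V_0\subset Y_1$ be dense and Zariski open. Suppose that for every $\varepsilon>0$ there is a quasi-plurisubharmonic function $\Phi$ on the total space of $\cT$ such that
$$\Phi(\lambda v)=\Phi(v)+\log|\lambda|,\qquad dd^c\Phi\geqslant-\varepsilon\,\omega_\cA,$$
and $\Phi(v)>-\infty$ for all $v\neq0$ over $V_0$. Then $\cT^*$ is weakly positive.
\end{lem}

\begin{proof}
Let $\mathbf{P}$ be the bundle of lines in $\cT$, of dimension $d$, and let $\zeta=\cO_{\mathbf{P}}(1)$. Fix $c$ such that $\zeta+c\cA$ is very ample on $\mathbf{P}$. The function $\Phi$ defines a singular metric on $\zeta$ with zero Lelong numbers over $V_0$. So, for any point $z$ over $V_0$ and any $m\geqslant1$, the line bundle
$$m\zeta+\lceil m\varepsilon\rceil\cA+(d+1)(\zeta+c\cA)$$
has a strictly positively curved singular metric whose multiplier ideal has an isolated zero at $z$. H\"ormander's estimate on an affine neighborhood of $z$ gives an $L^2$ section of the adjoint bundle which does not vanish at $z$. Being $L^2$, it extends to $\mathbf{P}$.

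Hence $(m+c_1)\zeta+(\lceil m\varepsilon\rceil+c_2)\cA$ has no base point over $V_0$, with $c_1,c_2$ independent of $m$ and $\varepsilon$. Over $V_0$, the algebra $\Sym^\bullet\cT^*$ is then finite over the subalgebra generated by these twisted sections. Since $\varepsilon$ and $1/m$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hitchin}]
Adding trivial summands, we need only consider ranks $r\geqslant k$. For each Hitchin component $\cB$, the spans of $\{b_k:b\in\cB_y\}$ form a subbundle of $\cF_k$ over a dense open set. There are countably many components, and $\cH_k$ is the saturation of the sum of these subbundles. Finitely many components suffice to generate it. We shrink $Y_1$ so that $\cH_k$ is a subbundle, and $V_0$ so that these components span its fibers over $V_0$.

For $e\in\cH_k^*$ over $y\in V_0$, let $\Phi(e)$ be the maximum of $\log|e(b_k)|$ over all $b$ with $\|b\|=1$ in the fibers over $y$ of these components. By Theorem \ref{thm:max}, $\Phi$ is plurisubharmonic, and it is finite for $e\neq0$. By Lemma \ref{lem:bounded} it is locally bounded above over $Y_1$, so it extends to a plurisubharmonic function on $\cH_k^*|_{Y_1}$. We conclude by Lemma \ref{lem:wp}.
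\end{proof}

\section{Construction of the relative period morphism}

In this section we embed the sheaf of first order deformations into the dual of a nef bundle. The embedding lives on a space of spectral data above $Y$, and Theorem \ref{thm:max} brings the positivity down to $Y$.

\begin{thm}\label{thm:period}
Let $f:X\to Y$ be as in Theorem \ref{hitchin}. Assume that a very general fiber has ample canonical bundle and carries a Morse Higgs bundle. Then there are a Hitchin component $\cB$, a surjective morphism $q:N\to Y$ from a projective manifold, a line bundle $\cL$ on $N$ and a vector bundle $\cQ$ on $N$ with the following properties, where $N_1:=q^{-1}(Y_1)$.
\begin{enumerate}
\item There is a proper $\C^*$-equivariant $Y_1$-morphism from the total space of $\cL^{-1}|_{N_1}$ to $\mathbf{A}$, which over $V_0$ is generically finite with image $\cB$.
\item $\cQ^*$ is nef.
\item There is a generically injective morphism on $N_1$
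$$q^*R^1f_*T_{X/Y}(-\log)\otimes\cL^{-1}\longrightarrow\cQ.$$
\end{enumerate}
\end{thm}

We deduce Theorem \ref{main} before giving the construction.

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Lemma 2.3]{VZ02}, there is a finite cover $\tau:Y'\to Y$, with $Y'$ smooth, such that the pull-back of $f^\circ$ has a smooth compactification $f:X\to Y'$ which is semistable in codimension one. Put $\cT:=\tau^*T_Y(-\log B)$. At the generic points of $\tau^{-1}(B)$ it agrees with $T_{Y'}(-\log\tau^{-1}(B))$. Hence the pulled back Kodaira--Spencer map extends over a big open set $Y_1\subset Y'$ to a generically injective morphism
\begin{equation}\label{eq:KS}
\cT\to R^1f_*T_{X/Y'}(-\log).
\end{equation}
Weak positivity descends along finite covers \cite[Lemma 1.4]{Vie83}, so it suffices to prove that $\cT^*$ is weakly positive. From now on we write $Y$ for $Y'$.

Assume (ii). Contraction with \eqref{eq:KS} and cup product with $c_1(\omega_{X/Y})^{n-1}$ define a pairing
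$$
\cT\otimes\cH_2\to R^1f_*\Omega_{X/Y}(\log)\to R^nf_*\omega_{X/Y}\simeq\cO_{Y_1}.
$$
By assumption the induced map $\cH_2\to\cT^*$ is generically surjective, and Theorem \ref{hitchin} applies.

Assume (i), and take the data of Theorem \ref{thm:period}. Combining \eqref{eq:KS} with Theorem \ref{thm:period}(iii) and dualizing, we get a morphism $\cQ^*\to q^*\cT^*\otimes\cL$ on $N_1$. It is surjective on a dense open set $N^\circ$. Since $\cQ^*$ is nef, there is a line bundle $A$ on $N$ such that $\Sym^m\cQ^*\otimes A$ is globally generated for all $m$. This follows from Griffiths vanishing and Castelnuovo--Mumford regularity. By Theorem \ref{thm:period}(i), $\cL$ is $q$-big. So there are $l,c>0$ and a non-zero section $\sigma$ of $\cL^l\otimes q^*\cA^c\otimes A^{-1}$.

For every $m$ we thus obtain sections $P_1,\ldots,P_s$ over $N_1$ of
$$
q^*(\Sym^m\cT^*\otimes\cA^c)\otimes\cL^{m+l}
$$
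which generate this bundle on $N^\circ\cap(\sigma\neq0)$. Let $\widehat\cB$ be the total space of $\cL^{-1}$ over $V_0$. We shrink $V_0$, independently of $m$, so that Theorem \ref{thm:max} holds for $\widehat\cB$ and $V_0\subset q\big(N^\circ\cap(\sigma\neq0)\big)$.

Regard $P=(P_i)$ as a function of $(v,b)\in\cT\times_{Y_1}\cL^{-1}$ with values in $(\cA^c)^{\oplus s}$. It is homogeneous of degree $m$ in $v$ and of degree $m+l$ in $b$. Using the metric on $\cA$ with curvature $\omega_\cA$, define over $V_0$
$$
\Phi(v):=\frac1m\log\max_{\|b\|=1}|P(v,b)|.
$$
This is finite for $v\neq0$, and $dd^c\Phi\geqslant-\frac cm\omega_\cA$ by Theorem \ref{thm:max}. By Lemma \ref{lem:bounded} and the properness in Theorem \ref{thm:period}(i), the set $(\|b\|=1)$ is relatively compact in $\cL^{-1}$ over compact subsets of $Y_1$. Hence $\Phi$ is locally bounded above over $Y_1$, and it extends to $\cT|_{Y_1}$ with the same properties. As $m$ is arbitrary, Lemma \ref{lem:wp} finishes the proof.
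\end{proof}

The injectivity in Theorem \ref{thm:period}(iii) comes from the following Torelli theorem. For a curve with an abelian differential, it is the familiar fact that absolute and relative periods determine the curve locally.

\begin{proposition}\label{prop:torelli}
Let $F$ be a projective $n$-fold with ample canonical bundle, and let $S$ be an irreducible component of the spectral variety of a Morse Higgs bundle on $F$. Let $\tilde S\to S$ be a desingularization which is an isomorphism over the smooth locus, and let $\pi:\tilde S\to F$ be the projection. Let $Z$ be the zero scheme of the tautological section $\alpha\in H^0(\tilde S,\pi^*\Omega_F)$. Then contraction with $\alpha$ defines an injective map
$$
H^1(F,T_F)\longrightarrow H^1(\tilde S,\cI_Z).
$$
\end{proposition}

\begin{proof}
Suppose that $v\neq0$ lies in the kernel.

\smallskip
\noindent\emph{Step 1: the cyclic cover.}
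Take $m\geqslant2$ with $mK_F$ very ample, and a general $D\in|mK_F|$, so that $D$ and $\pi^*D$ are smooth. Let $W_0\to F$ be the cyclic cover of degree $m$ branched along $D$. Then $W_0$ and $W:=W_0\times_F\tilde S$ are smooth. The tautological section $s$ of the pull-back of $K_F$ transforms by a non-trivial character $\chi$ of the Galois group.

The Galois group acts trivially on the ramification divisor. By the Gysin sequence, on $W_0$ and on $W$,
\begin{equation}\label{eq:gysin}
\text{restriction to the preimage of $F\setminus D$ is injective on the $\chi^{\pm1}$-parts of cohomology.}
\end{equation}
By \cite[Lemma 3.16]{EV92}, the $\chi$-part of $H^1(W_0,\Omega^{n-1}_{W_0})$ is $H^1(F,\Omega_F^{n-1}(\log D)\otimes K_F^{-1})$. The class $v\lrcorner s$ is the image of $v\in H^1(F,\Omega_F^{n-1}\otimes K_F^{-1})$ in this group. It is non-zero, because $H^0(D,\Omega_D^{n-2}\otimes K_F^{-1})=0$ by Akizuki--Nakano vanishing.

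Since $F\setminus D$ is affine, \eqref{eq:gysin} shows that $H^{n+2}(W_0,\C)$ has no $\chi$-part. So $v\lrcorner s$ is primitive for the pull-back of $c_1(K_F)$. Let $\eta$ be the pull-back to $W$ of a closed $(n-1,1)$-form representing $v\lrcorner s$. The Hodge--Riemann relations on $W_0$ give
\begin{equation}\label{eq:HR}
\int_W\eta\wedge\bar\eta\neq0.
\end{equation}

We also regard $\alpha$ as a holomorphic one-form on $W$. By \eqref{eq:V}, applied to $S$, its class comes from $H^1(S,\C)$. Hence $[\alpha\wedge\bar\eta]$ is pulled back from $H^{n+1}(W_0\times_FS,\C)$. The preimage of $F\setminus D$ in $W_0\times_FS$ is affine of dimension $n$, so it has no cohomology in degree $n+1$. As $[\alpha\wedge\bar\eta]$ has character $\chi^{-1}$, \eqref{eq:gysin} yields
\begin{equation}\label{eq:exact}
[\alpha\wedge\bar\eta]=0\quad\text{in }H^{n+1}(W,\C).
\end{equation}

\smallskip
\noindent\emph{Step 2: the Koszul complex.}
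By the Morse condition, $Z$ is finite and reduced. Contraction with $\alpha$ therefore gives a resolution
$$
0\to\Lambda^n\pi^*T_F\to\cdots\to\Lambda^2\pi^*T_F\to\pi^*T_F\to\cI_Z\to0.
$$
We compute $H^1(\tilde S,\cI_Z)$ with the Dolbeault double complex of this resolution. Since $v$ maps to zero, there are smooth $(0,j-1)$-forms $w_j$ with values in $\Lambda^j\pi^*T_F$ such that
$$
\pi^*v=\bar\partial w_1+\iota_\alpha w_2,\qquad \bar\partial w_j=\pm\iota_\alpha w_{j+1}\quad(2\leqslant j\leqslant n),\qquad w_{n+1}=0.
$$
Here $v$ also denotes a Dolbeault representative. Contraction with $s$ turns $\iota_\alpha$ into $\pm\alpha\wedge$. After adjusting signs and the first term, we obtain forms $u_j$ on $W$, of type $(n-j,j-1)$, with
\begin{equation}\label{eq:zigzag}
\eta=\bar\partial u_1+\alpha\wedge u_2,\qquad\bar\partial u_j=\pm\alpha\wedge u_{j+1}\quad(2\leqslant j\leqslant n),\qquad u_{n+1}=0.
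\end{equation}

\smallskip
\noindent\emph{Step 3: the contradiction.}
We use the $\partial\bar\partial$-lemma as in Green--Lazarsfeld \cite{GrL87}. Put $\zeta_1:=\bar\eta$. We claim that there are $\partial$-exact forms $\zeta_2,\ldots,\zeta_n$, with $\zeta_j$ of type $(j,n-j)$, such that
$$\bar\partial\zeta_{j+1}=\alpha\wedge\zeta_j.$$
For $j=1$ this follows from \eqref{eq:exact}. For $j\geqslant2$, the form $\alpha\wedge\zeta_j$ is $\partial$-exact, and it is $\bar\partial$-closed because $\alpha\wedge\alpha=0$. So it is $\partial\bar\partial$-exact, which gives $\zeta_{j+1}$.

Set $I_j:=\int_W\alpha\wedge u_{j+1}\wedge\zeta_j$. By \eqref{eq:zigzag} and Stokes' theorem, $I_1=\int_W\eta\wedge\bar\eta$, and for $j<n$
$$
I_j=\pm\int_Wu_{j+1}\wedge\bar\partial\zeta_{j+1}=\pm\int_W\bar\partial u_{j+1}\wedge\zeta_{j+1}=\pm I_{j+1}.
$$
But $I_n=0$. This contradicts \eqref{eq:HR}.
\end{proof}

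It remains to put these maps in a family, and to extend the family over the locus where the spectral data degenerate.

\begin{proof}[Proof of Theorem \ref{thm:period}]
The moduli spaces of all ranks have countably many irreducible components. So some Hitchin component $\cB$, of some rank $r$, contains the image of a Morse Higgs bundle. The Morse condition depends only on $b$. It is constructible, and it is open in the Euclidean topology, since simple eigenvalues and non-degenerate zeros persist under small deformations. Hence it holds on a dense Zariski open subset of $\cB$.

Choose an irreducible hypersurface $\Sigma\subset\cB$ with $\C^*\cdot\Sigma$ dense, and a smooth projective model $N$ of $\Sigma$ on which the map $q:N\to Y$ is regular. The coordinates $b_k$ are rational sections of $q^*\cF_k$. After blowing up, the fractional ideal generated by the coefficients of all the $b_k^{\otimes r!/k}$ is invertible on $N_1$. After a further generically finite cover, its divisor is divisible by $r!$. This gives a line bundle $\cL$ on $N$ such that the sections
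$$
b_k\in H^0(N_1,q^*\cF_k\otimes\cL^k),\qquad1\leqslant k\leqslant r,
$$
are regular and have no common zero. They define the morphism in (i). This property survives any further generically finite base change of $N$.

Over the geometric generic point of $N$, choose a component $S$ of the spectral variety and a desingularization $\tilde S$ as in Proposition \ref{prop:torelli}. After a finite extension of $\C(N)$, the variety $\tilde S$ and all points $z_1,\ldots,z_\mu$ of $Z$ are defined over $\C(N)$. By resolution of singularities and Kawamata's covering trick, we may then arrange the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\tilde S$ is the generic fiber of a morphism $p:\cS\to N$ of projective manifolds, and $\pi$ extends to a morphism $\pi:\cS\to X$ over $Y$.
\item $p$ is smooth outside a simple normal crossing divisor of $N$, and $R^1p_*\C$ has unipotent local monodromy along this divisor.
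\item Each $z_i$ extends to a morphism $z_i:Z_i\to\cS$, where $Z_i$ is a projective manifold and $p\circ z_i$ is birational.
\end{enumerate}
By \cite[Theorem 2.6]{Kol86}, $R^1p_*\cO_\cS$ is the quotient $F^0/F^1$ of the canonical extension of this variation of Hodge structure of weight one. In particular it is locally free, and its dual is nef by the semipositivity theorem of Kawamata \cite[\S4]{Kaw81}.

Define
$$
\mathscr{K}:={\rm Cone}\Big(\cO_\cS\to\bigoplus_{i=1}^\mu Rz_{i*}\cO_{Z_i}\Big)[-1],\qquad\cQ:=R^1p_*\mathscr{K}.
$$
Since $R(p\circ z_i)_*\cO_{Z_i}=\cO_N$, there is an exact sequence
$$
\cO_N\to\cO_N^{\oplus\mu}\to\cQ\to R^1p_*\cO_\cS\to0,
$$
in which the first map is the diagonal. Thus $\cQ$ is locally free, and $\cQ^*$ is an extension of a trivial bundle by a nef bundle. This proves (ii).

We now work over $N_1$. The tautological form $\alpha$ is a rational section of $\pi^*\Omega_{X/Y}(\log)\otimes p^*\cL$. For a local section $w$ of $T_{X/Y}(-\log)$, the function $\alpha(w)$ is a root of a monic polynomial whose coefficients are polynomials in the regular functions $b_k(w)$. Since $\cS$ is normal, $\alpha$ is regular. Moreover $z_i^*\alpha$ vanishes generically as a section of the pulled back bundle, hence identically. Contraction with $\alpha$ therefore factors as
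$$
\pi^*T_{X/Y}(-\log)\otimes p^*\cL^{-1}\to\ker\Big(\cO_\cS\to\bigoplus_iz_{i*}\cO_{Z_i}\Big)=\mathcal{H}^0(\mathscr{K})\to\mathscr{K}.
$$
Apply $R^1p_*$ and compose with the pull-back map
$$q^*R^1f_*T_{X/Y}(-\log)\to R^1p_*\pi^*T_{X/Y}(-\log).$$
This gives the morphism in (iii). On a general fiber of $p$ the complex $\mathscr{K}$ restricts to $\cI_Z$. So at a general point of $N$ our morphism is the map of Proposition \ref{prop:torelli}, which is injective.
\end{proof}

\begin{rem}
The Morse condition enters twice. The finiteness of $Z$ makes the Koszul complex exact, and its reducedness makes $\cQ$ an extension of a Hodge bundle by a \emph{trivial} bundle. Zeros may collide over special points of $N$, because $\mathscr{K}$ records them separately. We do not know how to treat Higgs fields whose zeros stay degenerate on a whole Hitchin component.
\end{rem}

\end{document}
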